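\documentclass[a4paper]{amsart}
\usepackage{amsmath, amssymb, enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\A}{{\mathsf A}}
\newcommand{\D}{{\mathsf D}}
\newcommand{\M}{{\mathsf M}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\I}{{\mathbf 1}}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[The noncommutative Helson-Szeg\"o theorem]{An elementary proof of the Helson-Szeg\"o theorem for subdiagonal subalgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive the noncommutative Helson-Szeg\"o theorem of Labuschagne and Xu, including its assertion about states not assumed to be normal, directly from Arveson's factorisation of bounded invertible operators. One trace inequality takes the place of the peak set theorem, the Szeg\"o formula and the theory of outer operators on which the original proof depends.
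\end{abstract}

\maketitle

\section{Introduction}

Let $\mu$ be a nonzero finite positive measure on the unit circle $\T$, and write $dm$ for normalised arc length. In prediction theory, the spans of $\{z^n:n\le 0\}$ and $\{z^n:n>0\}$ in $L^2(\T,\mu)$ represent the past and the future of a stationary sequence. Helson and Szeg\"o \cite{HSz} showed that these spaces are at positive angle exactly when
 $$d\mu=e^{u+\widetilde v}\,dm\quad\text{with } u,v\in L^\infty(\T)\text{ real and }\|v\|_\infty<\pi/2,$$
$\widetilde v$ being the harmonic conjugate of $v$. The necessity has three parts. The measure is absolutely continuous; its density is the modulus of an outer function $h$; and $|h|/h$ lies at distance less than one from $H^\infty(\T)$.

In this last form the result was carried over to matrix-valued weights by Pousson \cite{P}, and to Arveson's finite subdiagonal algebras by Labuschagne and Xu \cite[Theorem~3.9]{LX}. Theirs is the only proof we know in this generality, and each of its three parts calls on substantial earlier work. Normality of the state is deduced, in the bidual, from Ueda's peak set theorem \cite{U}, whose proof uses the noncommutative conjugation operator, peak projections and the Foguel decomposition. The outer factors come from Labuschagne's Szeg\"o formula \cite{L}, together with the Riesz-Szeg\"o theorem and the determinant criterion for outerness of Blecher and Labuschagne \cite{BL}. The distance estimate uses the Riesz factorisation of noncommutative $H^1$ \cite{MW,S}.

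Our objective is to prove the full theorem, restated as Theorem~\ref{HS} below, without assuming any of these results. By Arveson's theorem, a positive invertible operator is the modulus of an invertible analytic operator with positive diagonal part. Any two such analytic operators satisfy
 \begin{equation}\label{key}
 \tau(ab)\ge\Delta(a)\Delta(b),
 \end{equation}
where $\tau$ is the trace and $\Delta$ the Fuglede-Kadison determinant. Now a vector in the unit ball of $L^2$ whose trace is close to $1$ is itself close to $\I$. Thus \eqref{key} turns the computation of a determinant into a statement about convergence in $L^2$. Applied to truncations of the density, it produces the outer factors. Applied to $p^\perp+\epsilon p$, with $p$ a projection of small trace, it rules out a singular part.

Section~3 proves \eqref{key} and constructs the outer factors. Its two lemmata are short proofs of results known from \cite{L} and \cite{BL}, and a reader willing to quote them needs only Section~4. We use no bidual, no reduction to a corner subalgebra and no factorisation in $H^1$. The argument also shows that finite dimensionality of the diagonal can be replaced by a condition on the restriction of the state to the diagonal (Remark~\ref{diag}).

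We close the introduction with the sources of the ideas. Separating the two parts of a measure by a bounded analytic sequence goes back to Forelli \cite{F}, and the operators $p^\perp+\epsilon p$ were used by Bekjan and Xu \cite[\S5]{BX} for their Szeg\"o formula. Our proof of Jensen's formula lets an exponent tend to zero, as does Labuschagne's \cite{L}, but a telescoping product replaces his induction and square root iteration. Products of this kind occur for another purpose in \cite[\S3]{BX}. Lemma~\ref{outer} is modelled on the convergence theorems for matrix spectral factors \cite{B,EJL}. Finally, the proof of Theorem~\ref{HS} keeps the duality argument of \cite{HSz,LX} and the norm estimate of \cite[Lemma~3.8]{LX}. The duality is here applied to bounded operators only, for which the usual proof of the Riesz factorisation shrinks to two lines.

\section{Preliminaries}

We fix a von Neumann algebra $\M$ with a faithful normal tracial state $\tau$. The norm of $L^p(\M)$ is written $\|\cdot\|_p$, the closure of a set $S$ in $L^2(\M)$ is written $[S]_2$, and $p^\perp=\I-p$ for a projection $p$.

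We also fix a \emph{finite subdiagonal algebra} $\A\subset\M$. This means that $\A$ is a weak* closed unital subalgebra, that $\A+\A^*$ is weak* dense in $\M$, and that the $\tau$-preserving conditional expectation $\Phi$ onto $\D=\A\cap\A^*$ is multiplicative on $\A$. The algebra $\A^*$ of adjoints is then subdiagonal too. The set $\A_0=\A\cap\ker\Phi$ is an ideal of $\A$ on which $\tau$ vanishes. We put $H^2(\M)=[\A]_2$, and write $\A^{-1}$ for the group of elements of $\A$ having an inverse in $\A$.

The determinant of $x\in L^1(\M)$ is $\Delta(x)=\exp\tau(\log|x|)\in[0,\infty)$. Concavity of the logarithm gives $\Delta(x)\le\|x\|_1$. An element $f\in H^2(\M)$ is \emph{outer} if $[f\A]_2=H^2(\M)$, or equivalently if $\I\in[f\A]_2$. It is \emph{strongly outer} if moreover $\Delta(f)>0$.

Apart from basic noncommutative integration, we assume only the following facts.
\begin{enumerate}[(A)]
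\item (Arveson \cite[\S2.2 and Theorem~4.2.1]{A}, with Exel's maximality theorem \cite{E}.) Each positive invertible $x\in\M$ equals $|a|$ for some $a\in\A^{-1}$. Moreover,
 $$\A=\{x\in\M:\tau(xz)=0\text{ for all }z\in\A_0\}.$$
\item (Fuglede and Kadison \cite{FK}; see also \cite[\S4.3]{A}.) $\Delta(xy)=\Delta(x)\Delta(y)$ for invertible $x,y\in\M$.
\item (Takesaki \cite[III.2.14 and III.3.8]{T}.) A state on $\M$ is a sum $\varphi+\sigma$ of positive functionals, where $\varphi$ is normal and every nonzero projection dominates a nonzero projection annihilated by $\sigma$.
\end{enumerate}
In (C), a maximal orthogonal family of projections annihilated by $\sigma$ has sum $\I$. Taking finite subsums, we find projections $p$ of arbitrarily small trace with $\sigma(p^\perp)=0$.

The \emph{truncations} of $y\in L^2_+(\M)$ are the positive invertible operators $y_n=\max(\frac1n,\min(y,n))$ in $\M$. Dominated and monotone convergence for the spectral distribution of $y$ give
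 \begin{equation}\label{trunc}
 \|y_n-y\|_2\to0,\qquad \|yy_n^{-1}-\supp y\|_2\to0,\qquad \Delta(y_n)\to\Delta(y).
 \end{equation}
Here $\supp y$ is the support projection, which is $\I$ if $\Delta(y)>0$. We also have
 \begin{equation}\label{amgm}
 \tau(hx)\ge\Delta(h)\Delta(x)\quad\text{for } h\in L^1_+(\M)\text{ and positive invertible } x\in\M.
 \end{equation}
Indeed, with $y=h^{1/2}$, (B) gives $\tau(y_nxy_n)\ge\Delta(y_nxy_n)=\Delta(y_n)^2\Delta(x)$, and we let $n\to\infty$. Next, the identity $\|x-\I\|_2^2=\|x\|_2^2-2\Re\tau(x)+1$ shows that
 \begin{equation}\label{conv}
 \limsup\|x_n\|_2\le1\ \text{ and }\ \liminf\Re\tau(x_n)\ge1
 \quad\Longrightarrow\quad\|x_n-\I\|_2\to0.
 \end{equation}

For a positive functional $\omega$ put $\|x\|_\omega=\omega(x^*x)^{1/2}$. If $\omega$ is normal, then $\|x_n\|_\omega\to0$ for every sequence bounded in $\M$ with $\|x_n\|_2\to0$. The angle between $\A_0$ and $\A^*$ with respect to a state $\omega$ is $\arccos\rho$, where $\rho\in[0,1]$ is the least constant such that
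 \begin{equation}\label{rho}
 |\omega(ba)|\le\rho\,\|b^*\|_\omega\|a\|_\omega,\qquad a\in\A_0,\ b\in\A.
 \end{equation}
For $a\in\A_0$ and $c\in\A^*$ we thus have $\|a+c\|_\omega^2\ge\|a\|_\omega^2-2\rho\|a\|_\omega\|c\|_\omega+\|c\|_\omega^2$, whence
 \begin{equation}\label{angle}
 \|a+c\|_\omega^2\ge(1-\rho^2)\max\big(\|a\|_\omega^2,\|c\|_\omega^2\big).
 \end{equation}

Lastly, let $0\ne g\in L^1_+(\M)$ and $s=\supp\Phi(g)\in\D$. As $\tau(s^\perp g)=\tau(s^\perp\Phi(g))=0$, we have $g=sgs$. Following \cite{LX}, we write $\Delta_\Phi(g)$ for the determinant of $g$ in $s\M s$ with the trace $\tau/\tau(s)$. In other words,
 \begin{equation}\label{detphi}
 \Delta_\Phi(g)^{\tau(s)}=\Delta(g+s^\perp).
 \end{equation}

\section{Analytic factors of positive operators}

Call $a\in\A^{-1}$ \emph{normalised} if $\Phi(a)\ge0$. Since $\Phi(a^{-1})=\Phi(a)^{-1}$, the inverse of a normalised element is normalised.

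Each positive invertible $x\in\M$ is the modulus of exactly one normalised element, which we denote by $\widehat x$. For existence, take $a$ as in (A) and replace it by $v^*a$, where $v\in\D$ is the unitary in the polar decomposition of $\Phi(a)$. For uniqueness, let $a$ and $b$ be normalised with $|a|=|b|$. Then $v=ab^{-1}$ is a unitary in $\A^{-1}$, hence in $\D$, and $\Phi(a)=v\Phi(b)$ forces $v=\I$.

The first assertion of the next lemma is Jensen's formula, due in this generality to Labuschagne \cite{L}.

\begin{lemma}\label{jensen}
We have $\Delta(\Phi(a))=\Delta(a)$ for all $a\in\A^{-1}$. Consequently \eqref{key} holds whenever $a$ and $b$ are normalised.
\end{lemma}

\begin{proof}
Fix $n\ge1$. By (A) there are unitaries $w_0,\dots,w_n$ such that the operators $a_j=w_j|a|^{j/n}$ lie in $\A^{-1}$, with $a_0=\I$ and $a_n=a$. Then $a=c_n\cdots c_1$, where
 $$c_j=a_ja_{j-1}^{-1}=w_j|a|^{1/n}w_{j-1}^*\in\A^{-1}.$$
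Since $\Delta(\Phi(c_j))\le\|\Phi(c_j)\|_1\le\|c_j\|_1=\tau(|a|^{1/n})$, the multiplicativity of $\Phi$ and $\Delta$ yields
 $$\Delta(\Phi(a))\le\tau(|a|^{1/n})^n=\big(1+\tfrac1n\tau(\log|a|)+O(n^{-2})\big)^n\longrightarrow\Delta(a).$$
The same inequality for $a^{-1}$ gives equality. Now \eqref{key} follows on applying \eqref{amgm} to $\tau(ab)=\tau(\Phi(a)\Phi(b))$.
\end{proof}

Passing to a limit in \eqref{key}, we obtain the case of the Riesz-Szeg\"o theorem of \cite{BL} that we need.

\begin{lemma}\label{outer}
Let $y\in L^2_+(\M)$ with $\Delta(y)>0$, and let $s\in\D$ be a projection commuting with $y$. Then there is a unitary $w\in\M$ commuting with $s$ such that $f=wy$ belongs to $H^2(\M)$ and $\I\in[f\A]_2\cap[\A f]_2$.
\end{lemma}

\begin{proof}
Let $y_n$ be the truncations of $y$, and write $a_n=\widehat{y_n}=w_ny_n$ with $w_n$ unitary. Conjugation by the unitary $2s-\I\in\D$ fixes $y_n$ and preserves the set of normalised elements. By uniqueness it fixes $a_n$, so $w_n$ commutes with $s$.

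Along a subsequence, $w_n$ converges weakly in $L^2(\M)$, and hence weak* in $\M$, to a contraction $w$ commuting with $s$. Then $a_n=w_n(y_n-y)+w_ny$ tends weakly in $L^2(\M)$ to $f=wy$. So $f\in H^2(\M)$, and \eqref{key} and \eqref{trunc} give
 \begin{equation}\label{limit}
 \tau(fb)\ge\Delta(y)\Delta(b)\quad\text{for every normalised } b.
 \end{equation}
Taking $b=a_n^{-1}$, we find that
 $$\tau(fa_n^{-1})\ge\Delta(y)/\Delta(y_n)\to1,\qquad
 \|fa_n^{-1}\|_2=\|wyy_n^{-1}\|_2\to\|w\|_2\le1.$$
By \eqref{conv}, $fa_n^{-1}\to\I$ in $L^2(\M)$. In particular $\|w\|_2=1$, so the contraction $w$ is unitary. Now let $b_n$ be the normalised element with modulus $wy_n^{-1}w^*$. By \eqref{limit} again,
 $$\tau(b_nf)\ge\Delta(y)/\Delta(y_n)\to1,\qquad\|b_nf\|_2=\|y_n^{-1}y\|_2\to1.$$
Hence $b_nf\to\I$ in $L^2(\M)$ as well.
\end{proof}

\section{The noncommutative Helson-Szeg\"o theorem}

We first show that when the angle is positive, normality and positivity of the determinant both pass from $\D$ to $\M$.

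\begin{proposition}\label{normal}
Let $\omega$ be a state on $\M$ with $\rho<1$. If $\omega|_\D$ is normal, then so is $\omega$.
\end{proposition}

\begin{proof}
Write $\omega=\varphi+\sigma$ as in (C). Choose projections $p_n$ with $\tau(p_n)\le1/n$ and $\sigma(p_n^\perp)=0$, and put
 $$x_n=p_n^\perp+\tfrac1n\,p_n,\qquad a_n=\widehat{x_n},\qquad d_n=\Phi(a_n).$$
Then $a_n$ is a contraction and $\|a_n\|_\sigma=\|x_n\|_\sigma\le1/n$. By \eqref{key} with $b=\I$ we have $\tau(a_n)\ge\Delta(x_n)\ge n^{-1/n}$, so $\|a_n-\I\|_2\to0$ by \eqref{conv}. Hence also $\|d_n-\I\|_2\to0$. As $\varphi$ and $\omega|_\D$ are normal, we obtain
 $$\|a_n\|_\sigma\to0,\qquad\|a_n-\I\|_\varphi\to0,\qquad\|d_n-\I\|_\omega\to0.$$
The same construction in $\A^*$ gives $b_n\in\A^*$ with $\|b_n\|_\sigma\to0$ and $\|b_n-\I\|_\varphi\to0$. Therefore $\|a_n-b_n\|_\omega\to0$. But $a_n-b_n$ is the sum of $a_n-d_n\in\A_0$ and $d_n-b_n\in\A^*$, so \eqref{angle} gives $\|a_n-d_n\|_\omega\to0$. It follows that
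 $$\sigma(\I)^{1/2}=\|\I\|_\sigma\le\|\I-d_n\|_\omega+\|d_n-a_n\|_\omega+\|a_n\|_\sigma\to0.$$
Thus $\sigma=0$.
\end{proof}

\begin{proposition}\label{det}
Let $\omega=\tau(g\,\cdot)$ be a normal state and $s=\supp\Phi(g)$. Then
 $$\Delta(g+s^\perp)\ge(1-\rho^2)\,\Delta(\Phi(g)+s^\perp).$$
\end{proposition}

\begin{proof}
Let $y_n$ be the truncations of $y=(g+s^\perp)^{1/2}$. Let $a$ be the normalised element with modulus $y_n^{-1}$, and put $d=\Phi(a)$. Applying \eqref{angle} to $a=(a-d)+d$, and noting that $ds^\perp=\Phi(as^\perp)$, we get
\begin{align*}
 \|y_n^{-1}y\|_2^2=\|ay\|_2^2&=\|a\|_\omega^2+\|as^\perp\|_2^2\\
 &\ge(1-\rho^2)\big(\|d\|_\omega^2+\|ds^\perp\|_2^2\big)
 =(1-\rho^2)\,\tau\big((\Phi(g)+s^\perp)d^2\big).
\end{align*}
By \eqref{amgm} and Lemma~\ref{jensen}, the last trace is at least $\Delta(\Phi(g)+s^\perp)\Delta(y_n)^{-2}$. Multiply by $\Delta(y_n)^2$ and let $n\to\infty$, using \eqref{trunc}.
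\end{proof}

We can now prove the theorem of Labuschagne and Xu.

\begin{theorem}\label{HS}
Let $g\in L^1_+(\M)$ with $\|g\|_1=1$, let $\omega=\tau(g\,\cdot)$ and let $s=\supp\Phi(g)$. The following are equivalent.
\begin{enumerate}
\item[\rm(i)] $\rho<1$ and $\Delta_\Phi(g)>0$.
\item[\rm(ii)] $g=f_Ruf_L$, where
 \begin{itemize}
 \item $u\in\M$ satisfies $u^*u=uu^*=s$, and $\Re(u^*k)\ge\alpha s$ for some $k\in s\A s$ and $\alpha>0$;
 \item $f_L,f_R\in H^2(\M)$ are strongly outer, commute with $s$, and satisfy $|f_L|^2=|f_R^*|^2=g+s^\perp$.
 \end{itemize}
\end{enumerate}
If $\dim\D<\infty$, then an arbitrary state on $\M$ satisfies $\rho<1$ if and only if it is normal and its density $g$ is as in {\rm(ii)}.
\end{theorem}

\begin{proof}
In both directions we use that a factorisation $g=f_Ruf_L$ gives
 \begin{equation}\label{form}
 \omega(ba)=\tau\big(u\,(f_Lb)(af_R)\big),\qquad a\in\A_0,\ b\in\A.
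 \end{equation}

(i)$\Rightarrow$(ii). By \eqref{detphi}, $y=(g+s^\perp)^{1/2}$ has positive determinant. Let $w$ and $v$ be the unitaries provided by Lemma~\ref{outer} for $\A$ and for $\A^*$ respectively, and set
 $$f_L=wy,\qquad f_R=(vy)^*,\qquad u=vw^*s.$$
Then $f_L$ and $f_R$ have all the properties listed in (ii), and $\I\in[f_L\A]_2\cap[\A f_R]_2$. Moreover $u^*u=uu^*=s$ and $f_Ruf_L=ysy=g$. It remains to find $k$.

Since $g\le f_L^*f_L=f_Rf_R^*$, \eqref{rho} and \eqref{form} give
 $$\big|\tau\big(u\,(f_Lb)(af_R)\big)\big|\le\rho\,\|f_Lb\|_2\|af_R\|_2,\qquad a\in\A_0,\ b\in\A.$$
Choose $l_n,r_n\in\A$ with $f_Ll_n\to\I$ and $r_nf_R\to\I$ in $L^2(\M)$. Replacing $b$ by $l_nb$ and $a$ by $ar_n$, we obtain in the limit
 $$|\tau(uba)|\le\rho\,\|b\|_2\|a\|_2,\qquad a\in\A_0,\ b\in\A.$$
Given $z\in\A_0$ and $\epsilon>0$, use (A) for $\A^*$ to find $b\in\A^{-1}$ with $bb^*=|z^*|+\epsilon\I$. Then $a=b^{-1}z\in\A_0$, and
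 $$\|b\|_2^2=\|z\|_1+\epsilon,\qquad\|a\|_2^2=\tau\big(|z^*|^2(|z^*|+\epsilon\I)^{-1}\big)\le\|z\|_1.$$
Hence $|\tau(uz)|\le\rho\|z\|_1$ for all $z\in\A_0$. By the Hahn-Banach theorem there is $c\in\M$ with $\|c\|_\infty\le\rho$ and $\tau(cz)=\tau(uz)$ for all $z\in\A_0$. By (A), $u-c\in\A$. So $k=s(u-c)s$ lies in $s\A s$, and
 $$\Re(u^*k)=s-s\,\Re(u^*c)\,s\ge(1-\rho)s.$$

(ii)$\Rightarrow$(i). We have $\Delta(g+s^\perp)=\Delta(f_L)^2>0$, so $\Delta_\Phi(g)>0$ by \eqref{detphi}. Put $t=\alpha/\|k\|_\infty^2$ and $c=u-tk$. Then $c=scs$ and
 $$c^*c=s-2t\,\Re(u^*k)+t^2k^*k\le(1-t\alpha)s,$$
so $\|c\|_\infty<1$. Let $a\in\A_0$ and $b\in\A$. Approximating $f_L$ and $f_R$ in $L^2(\M)$ by elements of $\A$, we see that $\tau(kf_Lbaf_R)=0$. We may therefore replace $u$ by $c$ in \eqref{form}. As $f_L^*sf_L=f_Rsf_R^*=g$, this gives
 $$|\omega(ba)|\le\|c\|_\infty\|sf_Lb\|_2\|af_Rs\|_2=\|c\|_\infty\|b^*\|_\omega\|a\|_\omega.$$
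Thus $\rho\le\|c\|_\infty<1$.

Finally, suppose that $\dim\D<\infty$, and let $\omega$ be any state with $\rho<1$. Every functional on $\D$ is normal, so $\omega=\tau(g\,\cdot)$ for some $g\in L^1_+(\M)$ by Proposition~\ref{normal}. The element $\Phi(g)+s^\perp$ of $\D$ has full support and is therefore invertible. Proposition~\ref{det} and \eqref{detphi} now give $\Delta_\Phi(g)>0$, so (i) holds, and with it (ii). The converse is contained in (ii)$\Rightarrow$(i).
\end{proof}

\begin{remark}\label{diag}
The last paragraph uses only that $\omega|_\D=\tau(h\,\cdot)$ for some $h\in L^1_+(\D)$ with $\Delta_\Phi(h)>0$. Indeed, Proposition~\ref{normal} then applies, and $\Phi(g)=h$ in Proposition~\ref{det}. For such states the final assertion of Theorem~\ref{HS} therefore holds whatever the dimension of $\D$.
\end{remark}

\end{document}
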